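\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\at}{\mathsf a}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Exceptional Times of the Wasserstein Diffusion]{Atoms and Full Support at Exceptional Times of the Wasserstein Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60G57; Secondary 60G17, 60J60, 31C25}
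\keywords{Wasserstein Diffusion, Entropic Measure, Exceptional Times, Dirichlet Process, Hausdorff Dimension}

\begin{document}

\begin{abstract}
At a fixed time, the Wasserstein diffusion of von Renesse and Sturm is a singular measure without atoms whose support is Lebesgue null. We determine which of these properties hold at all times. Singularity does, and the other two fail at every inverse temperature $\beta$. The largest total mass ever carried by atoms is $\min(1,2/\beta)$, and up to this value the times with atomic mass at least $m$ have Hausdorff dimension $1-\beta m/2$. Purely atomic states occur if and only if $\beta\le2$, finitely supported states if and only if $\beta<2$. The support is the whole interval on a dense $G_\delta$ set of times of dimension zero. We also find the dimension spectrum of the rate at which the state can be approximated by finitely many atoms. The main tool is an entropy test for the Poisson process underlying the stick-breaking construction.
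\end{abstract}
\maketitle

\section{Main Results}

The \emph{Wasserstein diffusion} was constructed by von Renesse and Sturm \cite{vRS} as a random perturbation of the heat flow on $[0,1]$. It is a reversible diffusion $(\mu_t)_{t\ge0}$ in the space of probability measures, and its intrinsic metric is the quadratic Wasserstein distance $W_2$.

The process is most easily described through quantile functions. Let $\cG$ be the set of right-continuous non-decreasing functions $g:[0,1)\to[0,1]$. This is a compact convex subset of $L^2[0,1]$, whose norm and scalar product we denote by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Two probability measures on $[0,1]$ are attached to $g$: the image $\mu^g$ of Lebesgue measure under $g$, and the measure $dg$ with distribution function $g$. The map $g\mapsto\mu^g$ is an isometry onto the Wasserstein space. Intervals of constancy of $g$ correspond to atoms of $\mu^g$, and atoms of $dg$ correspond to gaps in the support of $\mu^g$.

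Fix an inverse temperature $\beta>0$. Let $\Q$ be the law on $\cG$ under which $dg$ is a Dirichlet process whose parameter is $\beta$ times Lebesgue measure. The law of $\mu^g$ under $\Q$ is the \emph{entropic measure}. On the class $\cC$ of functions
\[
F(g)=\Phi\big(\langle f_1,g\rangle,\dots,\langle f_k,g\rangle\big),\qquad \Phi\in C^1(\R^k),\quad f_i\in L^2[0,1],
\]
consider the form
\begin{equation}\label{form}
\cE(F)=\int_\cG\|\nabla F(g)\|^2\,\Q(dg),
\end{equation}
where $\nabla$ is the $L^2[0,1]$-gradient. By \cite[Section 7]{vRS}, see also \cite[Section 3.2]{AvR}, it is closable in $L^2(\Q)$, and its closure $(\cE,\cD)$ is a regular, strongly local Dirichlet form. Throughout, $(g_t)_{t\ge0}$ is the associated continuous Markov process with initial law $\Q$, defined on a complete probability space with measure $\P$, and $\mu_t=\mu^{g_t}$.

For each fixed $t$, the following facts hold almost surely \cite[Section 3.5]{vRS}:
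\begin{itemize}
\item[(i)] $\mu_t$ has no atoms;
\item[(ii)] $\mu_t$ has no absolutely continuous part;
\item[(iii)] the support of $\mu_t$ has Lebesgue measure zero.
\end{itemize}
They leave open where the paths of the process live, since each of them might fail on a random null set of times. To our knowledge this has not been decided for any of (i)--(iii) or any value of $\beta$.

Such questions have been answered for two related processes. Konarovskyi \cite{Kon} determined when the coalescing-fragmentating Wasserstein dynamics, which consists of finitely many particles at almost all times, has times with infinitely many particles. Closer to our setting is the neutral Fleming--Viot diffusion with uniform mutation. Like $(dg_t)_{t\geq0}$, it is reversible for the law of a Dirichlet process.

\begin{theorem}[Schmuland \cite{Sch}]\label{T:Sch}
The Fleming--Viot diffusion whose reversible law is the Dirichlet process with parameter $\beta$ times Lebesgue measure visits finitely supported measures if and only if $\beta<1$.
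\end{theorem}

Our first result shows that (i) fails at every temperature, and by how much. We write $\at(\mu)=\sum_x\mu(\{x\})$ for the atomic mass of $\mu$ and $\dim$ for Hausdorff dimension.

\begin{theorem}\label{T:atoms}
Let $m^*=\min(1,2/\beta)$. Almost surely the following hold.
\begin{itemize}
\item[(a)] $\sup_{t\ge0}\at(\mu_t)=m^*$, and the supremum is attained. In particular, $\mu_t$ is purely atomic for some $t$ if and only if $\beta\le2$.
\item[(b)] For all $m\in(0,m^*]$,
\[
\dim\{t\ge0:\at(\mu_t)\ge m\}=1-\frac{\beta m}2.
\]
\item[(c)] $\mu_t$ has finite support for some $t$ if and only if $\beta<2$.
\item[(d)] For $m\in(0,1]$, some $\mu_t$ has an atom of mass at least $m$ if and only if $m<m^*$.
\end{itemize}
\end{theorem}

In contrast, (ii) never fails. This follows from a finer statement. Let $q(\mu,r)$ be the smallest number of support points of a probability measure $\nu$ on $[0,1]$ with $W_2(\mu,\nu)\le r$, and set
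\[
\underline q(\mu)=\liminf_{r\downarrow0}\frac{q(\mu,r)}{\log(1/r)},\qquad
\overline q(\mu)=\limsup_{r\downarrow0}\frac{q(\mu,r)}{\log(1/r)}.
\]
At a fixed time both equal $\beta$ almost surely (see Lemma \ref{L:count}), so they can be read as the apparent inverse temperature of $\mu$. Define
\[
I(b)=b\log(b/\beta)-b+\beta,\qquad b\ge0,
\]
with $I(0)=\beta$, and let $[b_-,b_+]=\{b\ge0:I(b)\le2\}$.

\begin{theorem}\label{T:spectrum}\leavevmode
\begin{itemize}
\item[(a)] Almost surely, for all $t\ge0$ we have $b_-\le\underline q(\mu_t)\le\overline q(\mu_t)\le b_+$, and $\mu_t$ gives full mass to a Borel set of Hausdorff dimension zero.
\item[(b)] For each $b\in[b_-,b_+]$, almost surely the set $\{t\geq0:\underline q(\mu_t)=\overline q(\mu_t)=b\}$ is non-empty and has dimension $1-I(b)/2$.
\end{itemize}
\end{theorem}

Finally, (iii) fails on a set of times which is generic in the sense of Baire but has dimension zero.

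\begin{theorem}\label{T:support}
For every $\beta>0$, almost surely $\{t\geq0:\supp\mu_t=[0,1]\}$ is a dense $G_\delta$ subset of $[0,\infty)$, and the set of times at which $\supp\mu_t$ has positive Lebesgue measure has dimension zero.
\end{theorem}

The exponent in Theorem \ref{T:atoms} has a simple heuristic explanation. The increment of $g$ over an interval of length $m$ is smaller than $r$ with probability of order $r^{\beta m}$, and the diffusion needs time $r^2$ to travel a distance $r$. So the width of a block of mass $m$ should behave near zero like a Bessel process of dimension $\beta m$. This agrees with the particle system of Andres and von Renesse \cite{AvR}, whose $N$ spacings are coupled Bessel-type processes of dimension $\beta/N$. In the Fleming--Viot diffusion a small mass behaves like a \emph{squared} Bessel process, which accounts for the different threshold in Theorem \ref{T:Sch}. The heuristic does not decide the critical cases. A two-dimensional Bessel process misses zero, yet for $\beta\ge2$ the atomic mass $2/\beta$ is attained. At $\beta=2$ the process visits purely atomic measures, and all of these have infinitely many atoms.

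\section{Auxiliary Constructions}

We use one criterion for avoiding a set, one for hitting a set, and two estimates for $\Q$. They are stated here and proved in Sections \ref{S:criteria} and \ref{S:gamma}. For $A\subset\cG$ and $r>0$ let
\[
\cT(A)=\{t\ge0:g_t\in A\},\qquad A^r=\{g\in\cG:\dist(g,A)\le r\}.
\]
We write $\|\cdot\|_2$ for the norm of $L^2(\Q)$, $\cE_p(F)=\cE(F)+p\|F\|_2^2$, and $|B|$ for the Lebesgue measure of $B\subset\R$. Constants $c,C\in(0,\infty)$ may change from line to line.

\subsection{Potential Theory and Upper Bounds}\label{S:potential}
We need three facts about the form \eqref{form}.
\begin{itemize}
\item[\textbf{(D1)}] The gradient extends to a closed operator on $\cD$ which satisfies the chain rule. Every $L$-Lipschitz function $F$ on $\cG$ belongs to $\cD$, and $\|\nabla F\|\le L$ almost everywhere.
\item[\textbf{(D2)}] Let $\cO\subset\cG$ be open, $\tau_\cO=\inf\{t>0:g_t\in\cO\}$ and $p>0$. The function $\pi_p(g)=\E(e^{-p\tau_\cO}\mid g_0=g)$ belongs to $\cD$, equals $1$ on $\cO$, and minimizes $\cE_p$ among all $F\in\cD$ with $F\ge1$ almost everywhere on $\cO$.
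\item[\textbf{(D3)}] The form has a spectral gap. In particular, $(g_t)_{t\ge0}$ is mixing.
\end{itemize}
The Lipschitz statement in (D1) goes back to \cite{vRS}. To see it, extend $F$ to $L^2[0,1]$, compose with finite-dimensional projections and mollify. This gives functions in $\cC$ with gradients bounded by $L$ which converge to $F$ uniformly on $\cG$, and the graph of $\nabla$ is weakly closed. Fact (D2) holds for every regular Dirichlet form of a diffusion on a compact space \cite[Lemmas 2.1.1 and 4.2.1]{FOT}. Fact (D3) is due to D\"oring and Stannat \cite{DS}.

All our upper bounds come from the following standard capacity argument.

\begin{prop}\label{P:upper}\leavevmode
\begin{itemize}
\item[(a)] Let $A_n\subset\cG$, $r_n\downarrow0$ and $\alpha\ge0$ satisfy $\sum_nr_n^{2\alpha-2}\Q(A_n^{r_n})<\infty$. Then almost surely $\cT(\limsup_nA_n)$ has dimension at most $\alpha$, and it is empty if $\alpha=0$.
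\item[(b)] If $\Q(A^{e^{-n}})=O(ne^{-2n})$, then $\cT(A)=\emptyset$ almost surely.
\end{itemize}
\end{prop}

\subsection{A Poisson Representation and an Entropy Test}
Under a probability measure $P$, let $(T_k,U_k)_{k\ge1}$, $T_1<T_2<\cdots$, be a Poisson point process on $(0,\infty)\times[0,1]$ with intensity $\beta\,d\ell\,du$. Let $T_0=0$ and let $U_0$ be an independent uniform variable. Put $U(\ell)=U_k$ for $T_k\le\ell<T_{k+1}$, and
\begin{equation}\label{G}
G=\int_0^\infty e^{-\ell}\,\one_{[U(\ell),1)}\,d\ell\in\cG.
\end{equation}
Then
\[
dG=\sum_{k\ge0}V_k\,\delta_{U_k},\qquad V_k=e^{-T_k}-e^{-T_{k+1}}.
\]
The variables $1-e^{-(T_{k+1}-T_k)}$ are independent with law Beta$(1,\beta)$. Hence this is Sethuraman's stick-breaking construction \cite{Set}, and $G$ has law $\Q$. The parameter $\ell$ is a logarithmic spatial scale; it is not the time of the diffusion.

For a bounded Borel function $\lambda:(0,\infty)\times[0,1]\to[0,\infty)$, let $P^\lambda$ be the law obtained by changing the intensity to $\lambda(\ell,u)\,d\ell\,du$. If there are only finitely many points, the remaining $T_k$ are infinite, so that \eqref{G} still makes sense. The relative entropy of $P^\lambda$ with respect to $P$ up to scale $n$ is
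\[
H_\lambda(n)=\int_0^n\int_0^1I(\lambda(\ell,u))\,du\,d\ell.
\]
The next theorem says that the diffusion realizes every change of intensity whose entropy per unit of scale stays slightly below $2$.

\begin{theorem}\label{T:test}
Let $A\subset\cG$ be a Borel set with $P^\lambda(G\in A)>0$.
\begin{itemize}
\item[(a)] If $H_\lambda(n)\le2n-n^{2/3}$ for all large $n$, then $\cT(A)\ne\emptyset$ almost surely.
\item[(b)] If $\kappa:=\limsup_nH_\lambda(n)/n<2$, then $\dim\cT(A)\ge1-\kappa/2$ almost surely.
\end{itemize}
\end{theorem}

The proof ends with the second moment method familiar from random covering \cite{Kah} and dynamical percolation \cite{HPS}. In those models the two-point correlations are explicit. Here we bound them by moving from $\Q$ to the target law along a path which uncovers \eqref{G} one scale at a time.

\subsection{Flat Pieces and Split Jumps}
Let $O\subset(0,1)$ be a union of $k$ disjoint open intervals, let $\psi(u)=\dist(u,[0,1]\setminus O)$, and set
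\[
\Psi_O(g)=\int\psi\,dg=-\langle\psi',g\rangle.
\]
The function $\Psi_O$ is $1$-Lipschitz, and it vanishes exactly when $g$ is constant on each component of $O$.

\begin{lemma}\label{L:flat}
There is a constant $C=C(\beta,k)$ such that for all $r,\eta>0$, $j\ge0$ and disjoint intervals $J_1,\dots,J_j\subset[0,1]\setminus O$,
\[
\Q\big(\Psi_O\le r,\ dg(J_i)\ge\eta\text{ for }1\le i\le j\big)\le C\,r^{\beta|O|}\prod_{i=1}^j\frac{\beta|J_i|}\eta.
\]
\end{lemma}

For $u,v\in(0,1)$ and $0\le y\le dg(\{u\})$, define $g^{u,v,y}\in\cG$ by $dg^{u,v,y}=dg-y\delta_u+y\delta_v$. The second estimate is a form of the reversibility of Poisson--Dirichlet laws under splitting and merging \cite{MZZ,Pit}.

\begin{lemma}\label{L:split}
For $\eta>0$ and Borel $F:\cG\to[0,\infty]$,
\[
\int\Q(dg)\sum_{u:\,dg(\{u\})\ge\eta}\int_0^1dv\int_0^{dg(\{u\})}dy\,F(g^{u,v,y})\le\frac1{\beta\eta}\int F\,d\Q.
\]
\end{lemma}

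\section{Proof of Proposition \ref{P:upper} and Theorem \ref{T:test}}\label{S:criteria}

\subsection{Proof of Proposition \ref{P:upper}}
Let $\cO$ be open and let $F\in\cD$ satisfy $F\ge1$ on $\cO$. For every real $s$, the function $\pi_p+s(1-\pi_p)$ is admissible in (D2). Hence $\cE_p(\pi_p,1-\pi_p)=0$, and
\[
p\,\E e^{-p\tau_\cO}=\cE_p(\pi_p,1)=\cE_p(\pi_p)\le\cE_p(F).
\]
With $p=1/\delta$ and the continuity of paths we obtain
\begin{equation}\label{hit}
\P\big(\cT(\cO)\cap[0,\delta]\ne\emptyset\big)\le e\big(\|F\|_2^2+\delta\,\cE(F)\big).
\end{equation}
Fix a smooth $\chi:\R\to[0,1]$ which equals $1$ on $(-\infty,1/e]$ and $0$ on $[1,\infty)$.

(a) Apply \eqref{hit} to $F=\chi(\dist(\cdot,A_n)/r_n)$ and $\delta=r_n^2$. By (D1) and stationarity, a given time interval of length $r_n^2$ meets $\cT(A_n)$ with probability at most $C\Q(A_n^{r_n})$. Cover $[0,1]$ by $O(r_n^{-2})$ such intervals, and let $X_n$ be the number of them that meet $\cT(A_n)$. Then $\sum_nX_nr_n^{2\alpha}$ has finite mean. For every $N$, the intervals counted by $(X_n)_{n\ge N}$ cover $\cT(\limsup_n A_n)\cap[0,1]$. This set therefore has zero $\alpha$-dimensional Hausdorff measure, which for $\alpha=0$ means that it is empty. The other unit intervals follow by stationarity.

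(b) For $N<M$ put $s=\sum_{n=N}^M1/n$ and
\[
F=\sum_{n=N}^M\frac1{ns}\,\chi\big(e^n\dist(\cdot,A)\big).
\]
Then $F=1$ on an open neighbourhood of $A$. The gradient of the $n$th term vanishes unless $e^{-n-1}<\dist(\cdot,A)<e^{-n}$. Consequently
\[
\cE(F)\le C\sum_{n=N}^M\frac{e^{2n}\Q(A^{e^{-n}})}{n^2s^2}\le\frac Cs,\qquad\|F\|_2^2\le\Q(A^{e^{-N}}).
\]
Let $M\to\infty$ and then $N\to\infty$ in \eqref{hit}.\qed

\subsection{Proof of Theorem \ref{T:test}}
The hypothesis of (b) implies that of (a), so we assume the latter throughout. Let $\cF_\ell$ be generated by $U_0$ and the points with $T_k\le\ell$. Expectation under $P$ is denoted by $E$.

\smallskip
\textbf{Step 1: A law with bounded densities.}
The density of $P^\lambda$ with respect to $P$ on $\cF_n$ is
\begin{equation}\label{Z}
Z_n=\exp\Big(\int_0^n\!\!\int_0^1(\beta-\lambda)\,du\,d\ell\Big)\prod_{k\ge1:\,T_k\le n}\frac{\lambda(T_k,U_k)}\beta.
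\end{equation}
Under $P^\lambda$ the sequence $\log Z_n-H_\lambda(n)$ has independent centred increments. Their variances are bounded, because $\lambda\log^2(\lambda/\beta)$ is bounded. By Kolmogorov's criterion, $\log Z_n=H_\lambda(n)+o(n^{2/3})$ almost surely. By inner regularity we can thus choose a compact set $K\subset A$ and a constant $M$ such that
\[
B=\big\{G\in K,\ Z_n\le M\exp\big(H_\lambda(n)+\tfrac12n^{2/3}\big)\text{ for all }n\ge1\big\}
\]
has positive $P^\lambda$-probability. Let $P'=P^\lambda(\cdot\mid B)$, with expectation $E'$. Then $P'(G\in K)=1$ and
\begin{equation}\label{dom}
P'\le w_nP\ \text{ on }\cF_n,\qquad w_n:=\frac M{P^\lambda(B)}\exp\big(H_\lambda(n)+\tfrac12n^{2/3}\big).
\end{equation}
The sequence $(w_n)$ is increasing, and by hypothesis
\[
s_j:=\sum_{n\ge j}e^{-n}\sqrt{w_n}<\infty.
\]

\smallskip
\textbf{Step 2: Interpolation.}
Let $G'$ have law $\Q$ and be independent of everything else. For $\ell\ge0$ put
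\[
G^\ell=\int_0^\ell e^{-s}\one_{[U(s),1)}\,ds+e^{-\ell}G'\in\cG,
\]
and define probability measures $\nu_n$ on $\cG$ by
\[
\nu_n(F)=\int_{n-1}^nE'F(G^\ell)\,d\ell,\qquad n\ge1.
\]
Since $\|G^\ell-G\|\le e^{-\ell}$, the measure $\nu_n$ is carried by $K^{e^{1-n}}$. We claim that
\begin{equation}\label{rho}
\nu_n=\rho_n\Q\quad\text{with}\quad\|\rho_n\|_2\le(1+\beta^{-1/2})\sqrt{w_n}.
\end{equation}

Let $(D_\ell)_{\ell\le n}$ be a c\`adl\`ag version of the density martingale of $P'$ with respect to $P$. By \eqref{dom}, $ED_\ell^2\le w_nED_\ell=w_n$. For bounded Borel $F$, the process
\[
Y_\ell=\int F\Big(\int_0^\ell e^{-s}\one_{[U(s),1)}\,ds+e^{-\ell}g\Big)\,\Q(dg)
\]
is predictable. The compensation formula gives
\[
\nu_n(F)=E\int_{n-1}^nD_{\ell-}Y_\ell\,d\ell=\frac1\beta\,E\sum_{k:\,n-1<T_k\le n}D_{T_k-}Y_{T_k}.
\]
Under $P$, the process $U(T_k+\cdot)$ is a copy of $U$ independent of
\[
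\cF_{T_k-}=\sigma(U_0,T_1,U_1,\dots,U_{k-1},T_k).
\]
Hence $Y_{T_k}=E(F(G)\mid\cF_{T_k-})$, and
\[
\nu_n(F)=E\big(F(G)R_n\big),\qquad R_n=\frac1\beta\sum_{k:\,n-1<T_k\le n}D_{T_k-}.
\]
The variable $R_n$ is the sum of $\int_{n-1}^nD_\ell\,d\ell$ and a compensated Poisson integral with second moment $\beta^{-1}\int_{n-1}^nED_\ell^2\,d\ell$. Its $L^2(P)$-norm is therefore at most $(1+\beta^{-1/2})\sqrt{w_n}$. This proves \eqref{rho}, with $\rho_n(G)=E(R_n\mid G)$.

\smallskip
\textbf{Step 3: A resolvent bound.}
The path $\ell\mapsto G^\ell$ is continuous and piecewise $C^1$ in $L^2[0,1]$. Its derivative $e^{-\ell}(\one_{[U(\ell),1)}-G')$ has norm at most $e^{-\ell}$. For $F\in\cC$ it follows from \eqref{rho} and the Cauchy--Schwarz inequality that
\begin{align*}
|\nu_{n+1}(F)-\nu_n(F)|&\le\int_{n-1}^nd\ell\int_\ell^{\ell+1}e^{-s}E'\|\nabla F(G^s)\|\,ds\\
&\le e^{1-n}(\nu_n+\nu_{n+1})(\|\nabla F\|)\le Ce^{-n-1}\sqrt{w_{n+1}\,\cE(F)}.
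\end{align*}
Summing, we get for $1\le j\le n$ and $p=e^{2j}$
\begin{equation}\label{trace}
|\nu_n(F)|\le C\sqrt{w_j}\,\|F\|_2+Cs_{j+1}\sqrt{\cE(F)}\le Cs_j\sqrt{\cE_p(F)},
\end{equation}
where $C$ depends only on $\beta$. As $\rho_n\in L^2(\Q)$, this extends to all $F\in\cD$. Let $\mathsf R_p$ be the resolvent of the diffusion and take $F=\mathsf R_p\rho_n$. Then $\cE_p(F)=\nu_n(F)$, so \eqref{trace} yields
\begin{equation}\label{res}
\int\rho_n\,\mathsf R_{e^{2j}}\rho_n\,d\Q\le Cs_j^2,\qquad1\le j\le n.
\end{equation}

\smallskip
\textbf{Step 4: A measure on the exceptional times.}
Choose Borel versions $\rho_n\geq0$ vanishing outside $K^{e^{1-n}}$, and let $\Lambda_n(dt)=\rho_n(g_t)\,dt$ on $[0,1]$. By stationarity $\E\Lambda_n([0,1])=1$, and by \eqref{res}
\begin{equation}\label{second}
\E\iint\exp(-e^{2j}|t-s|)\,\Lambda_n(ds)\Lambda_n(dt)\le2\int\rho_n\,\mathsf R_{e^{2j}}\rho_n\,d\Q\le Cs_j^2
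\end{equation}
for $1\le j\le n$. The case $j=1$ bounds the second moment of $\Lambda_n([0,1])$ uniformly in $n$. By the Paley--Zygmund and Markov inequalities there are $c,M'>0$ such that the events $\{1/2\le\Lambda_n([0,1])\le M'\}$ all have probability at least $2c$. With probability at least $2c$ infinitely many of them occur. In that case a subsequence of $(\Lambda_n)$ converges weakly to a non-zero measure $\Lambda$. Since $t\mapsto\dist(g_t,K)$ is continuous, $\Lambda$ is carried by $\cT(K)$. So the random compact set $\cT(K)\cap[0,1]$ is non-empty with positive probability, and (a) follows from (D3).

For (b), let $0<\alpha<1-\kappa/2$. Since $s_j^2\le e^{-(2-\kappa)j+o(j)}$, we have $\sum_je^{2\alpha j}s_j^2<\infty$. By \eqref{second} the variables
\[
\Sigma_n=\sum_{j=1}^ne^{2\alpha j}\,\Lambda_n\otimes\Lambda_n\big(|t-s|<e^{-2j}\big)
\]
have bounded means. For large $M''$, the events above still have probability at least $c$ after intersection with $\{\Sigma_n\le M''\}$. With probability at least $c$ we thus obtain a non-zero limit $\Lambda$ which, by the portmanteau theorem and Fatou's lemma, satisfies
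\[
\sum_{j\ge1}e^{2\alpha j}\,\Lambda\otimes\Lambda\big(|t-s|<e^{-2j}\big)\le M''.
\]
Then $\iint|t-s|^{-\alpha}\Lambda(ds)\Lambda(dt)<\infty$, and Frostman's energy criterion gives $\dim(\cT(K)\cap[0,1])\ge\alpha$. By (D3), $\dim\cT(K)\ge\alpha$ almost surely. Let $\alpha\uparrow1-\kappa/2$.\qed

\section{Proof of Lemmas \ref{L:flat} and \ref{L:split}}\label{S:gamma}

Let $\gamma=\sum z\,\delta_u$ be the gamma random measure, where the sum runs over the points $(u,z)$ of a Poisson process on $[0,1]\times(0,\infty)$ with intensity $\beta\,du\,z^{-1}e^{-z}dz$. Write $|\gamma|$ for its total mass. It is classical that $\gamma/|\gamma|$ is independent of $|\gamma|$ and has the law of $dg$ under $\Q$, and that
\[
E\exp\Big(-\int f\,d\gamma\Big)=\exp\Big(-\beta\int_0^1\log(1+f(u))\,du\Big),\qquad f\ge0.
\]
We refer to \cite{LP} for background and for the Mecke formulas used below.

\begin{proof}[Proof of Lemma \ref{L:flat}]
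Intersect the event in the lemma with the independent event $\{1\le|\gamma|\le2\}$. Since the restrictions of $\gamma$ to disjoint sets are independent, the probability in question is at most
\[
\frac1{P(1\le|\gamma|\le2)}\,P\Big(\int\psi\,d\gamma\le2r\Big)\prod_{i=1}^jP\big(\gamma(J_i)\ge\eta\big).
\]
Markov's inequality gives $P(\gamma(J_i)\ge\eta)\le\beta|J_i|/\eta$ and
\begin{align*}
P\Big(\int\psi\,d\gamma\le2r\Big)&\le e^2\exp\Big(-\beta\int_O\log(1+\psi/r)\,du\Big)\\
&\le e^2r^{\beta|O|}\exp\Big(\beta\int_O\log(1/\psi)\,du\Big).
\end{align*}
A component of $O$ of length $x$ contributes $x(1+\log(2/x))\le2$ to the last integral.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:split}]
Write $F(\gamma)$ for the value of $F$ at the distribution function of $\gamma/|\gamma|$. Moving mass from $u$ to $v$ preserves $|\gamma|$, so the left-hand side equals
\[
E\sum_{(u,z)}\frac{\one_{\{z\ge\eta|\gamma|\}}}{|\gamma|}\int_0^1dv\int_0^zdy\,F(\gamma-y\delta_u+y\delta_v).
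\]
Apply the Mecke formula and substitute $z=x+y$. With $\gamma'=\gamma+x\delta_u+y\delta_v$, this becomes
\[
\beta\int_{[0,1]^2}du\,dv\int_{(0,\infty)^2}dx\,dy\,\frac{e^{-x-y}}{x+y}\,E\Big(\frac{\one_{\{x+y\ge\eta|\gamma'|\}}}{|\gamma'|}F(\gamma')\Big).
\]
By the Mecke formula for ordered pairs of distinct points, the last expression equals
\[
\frac1\beta\,E\Big(F(\gamma)\sum_{(u,x)\ne(v,y)}\frac{xy}{(x+y)|\gamma|}\one_{\{x+y\ge\eta|\gamma|\}}\Big).
\]
The sum is at most $\sum xy/(\eta|\gamma|^2)\le1/\eta$.
\end{proof}

\section{Proof of Theorem \ref{T:atoms}}\label{S:atoms}

By monotonicity in $m$, it is enough to prove (b) and (d) almost surely for each fixed $m$. We first construct the exceptional times, then bound them from above, and finally exclude three borderline sets.

\subsection{Existence of Exceptional Times}
Let $\varepsilon_\ell=(1+\ell)^{-1/4}$. For all large $n$,
\begin{equation}\label{eps}
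2\int_0^n(1-\varepsilon_\ell)\,d\ell\le2n-n^{2/3}.
\end{equation}
Given $m\in(0,m^*]$, take
\[
\lambda(\ell,u)=\beta\,\one_{\{u\ge m(1-\varepsilon_\ell)\}}.
\]
Under $P^\lambda$, for each $x<m$ only finitely many $U_k$ lie in $[0,x]$. Thus $G$ is a step function on each such interval, and $\at(\mu^G)\ge m$. Since $I(0)=\beta$ and $I(\beta)=0$, we have $H_\lambda(n)=\beta m\int_0^n(1-\varepsilon_\ell)\,d\ell$. By \eqref{eps} and Theorem \ref{T:test}, the set $\{t:\at(\mu_t)\ge m\}$ is almost surely non-empty and has dimension at least $1-\beta m/2$. This includes the case $\beta m=2$.

If $\beta<2$, take $\lambda(\ell,u)=\beta\one_{\{\ell\le1\}}$. Then $\mu^G$ has finite support and $H_\lambda(n)\le\beta n$. This proves the existence part of (c).

If $m<m^*$, take an open interval $J\subset(0,1)$ of length $m$ and $\lambda(\ell,u)=\beta\one_{\{u\notin J\}}$. On the event $\{U_0\notin J\}$, which has probability $1-m>0$, the function $G$ is constant on $J$. Here $H_\lambda(n)=\beta mn$ with $\beta m<2$. This proves the existence part of (d).

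\subsection{Upper Bounds on the Atomic Mass}
Let $A_O=\{\Psi_O=0\}$. Since $\Psi_O$ is $1$-Lipschitz, Lemma \ref{L:flat} with $j=0$ gives
\begin{equation}\label{AO}
\Q(A_O^r)\le Cr^{\beta|O|},
\end{equation}
where $C$ depends only on $\beta$ and the number of components of $O$. Apply Proposition \ref{P:upper}(a) with $A_n=A_O$ and $r_n=e^{-n}$. Almost surely $\cT(A_O)$ is empty if $\beta|O|>2$, and has dimension at most $1-\beta|O|/2$ otherwise.

If $\at(\mu^g)>m'$, then $g\in A_O$ for some finite union $O$ of open intervals with rational endpoints and $|O|>m'$. There are countably many such sets. The choice $m'=2/\beta$ shows that $\at(\mu_t)\le m^*$ for all $t$, and $m'\uparrow m$ gives the upper bound in (b). Parts (a) and (b) are proved, and so is (c) for $\beta\ne2$.

\subsection{The Borderline Sets}
In each of the remaining cases we check the hypothesis of Proposition \ref{P:upper}(b).

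\smallskip
\emph{An atom of mass $m=2/\beta$, for $\beta>2$.}
Let $A$ be the set of $g$ which are constant on some open interval of length $m$. For $n>1/m$, such an interval contains one of the intervals $O_i=(i/n,(i-1)/n+m)$, $1\le i\le n$. Summing \eqref{AO} over those $O_i$ which lie in $(0,1)$, we get
\[
\Q(A^{e^{-n}})\le Cn\,e^{-n\beta(m-1/n)}=O(ne^{-2n}).
\]

\smallskip
\emph{An atom of mass one.}
Let $A$ be the set of constant functions. Then $\dist(g,A)^2$ is the variance of $g$ under Lebesgue measure. Let $V^*$ be the largest of the weights $V_k$ and $U^*$ its location, which is uniform and independent of $V^*$. The function $G-V^*\one_{[U^*,1)}$ is non-decreasing, and two non-decreasing functions have non-negative covariance. Hence
\[
\dist(G,A)^2\ge(V^*)^2U^*(1-U^*).
\]
As $P(U^*(1-U^*)\le x)\le4x$, it follows that $\Q(A^r)\le4r^2E\big((V^*)^{-2}\big)$. The expectation is finite, because $P(V^*\le x)\le P(e^{-T_3}\ge1-3x)=O(x^3)$. Together with the previous case, this completes the proof of (d).

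\smallskip
\emph{Finite support, for $\beta=2$.}
Fix $j\ge1$ and $\eta>0$. Let $A$ be the set of step functions $h\in\cG$ with exactly $j$ jumps in $(0,1)$, each of size at least $2\eta$, whose locations $u_1<\dots<u_j$ are at distance at least $\eta$ from each other and from $\{0,1\}$. Countably many such sets cover all non-constant step functions.

Let $n$ be large, depending on $j$ and $\eta$. Given $g\in A^{e^{-n}}$, choose $h\in A$ with $\|g-h\|\le2e^{-n}$. Choose $v_i\in n^{-1}\mathbb Z$ with $|v_i-u_i|\le1/n$, and put
\[
J_i=[v_i-2/n,v_i+2/n],\qquad O=(0,1)\setminus\bigcup_iJ_i.
\]
The $J_i$ are disjoint subsets of $(0,1)$. Since $\Psi_O(h)=0$, we have $\Psi_O(g)\le2e^{-n}$. With $\phi_i=n(\one_{(u_i,u_i+1/n)}-\one_{(u_i-1/n,u_i)})$, monotonicity of $g$ gives
\[
dg(J_i)\ge\langle\phi_i,g\rangle\ge\langle\phi_i,h\rangle-2\sqrt{2n}\,e^{-n}\ge\eta.
\]
There are at most $n^j$ choices of $(v_i)$. By Lemma \ref{L:flat} with $\beta=2$,
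\[
\Q(A^{e^{-n}})\le Cn^j\,(2e^{-n})^{2(1-4j/n)}\Big(\frac8{n\eta}\Big)^j=O(e^{-2n}).
\]
This completes the proof of (c).\qed

\section{Proof of Theorem \ref{T:spectrum}}

Write $q_n(g)=q(\mu^g,e^{-n})$. This is the least number of values of a step function $h\in\cG$ with $\|g-h\|\le e^{-n}$. By monotonicity in $r$, the quantities $\underline q(\mu^g)$ and $\overline q(\mu^g)$ are the lower and upper limits of $q_n(g)/n$. We begin by comparing $q_n(G)$ with the Poisson counting process $N_\ell=\#\{k\ge1:T_k\le\ell\}$.

\begin{lemma}\label{L:count}
We always have $q_n(G)\le N_n+2$. For every $\eta>0$ there are events $B_n\in\cF_n$ with $n^{-1}\log P(B_n)\to-\infty$ such that $q_n(G)\ge N_n-2\eta n$ outside $B_n$.
\end{lemma}

\begin{proof}
Replacing $U(\ell)$ by $U(\min(\ell,n))$ in \eqref{G} changes $G$ by at most $e^{-n}$ and produces a step function with at most $N_n+1$ jumps. This proves the first claim.

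Let $n$ be large, $\delta=n^{-4}$ and $n'=n-7\log n$. Call an index $k\ge0$ \emph{bad} if $T_{k+1}-T_k<\delta$, or if $U_k$ is within $2\delta$ of $\{0,1,U_0,\dots,U_{k-1}\}$, and \emph{good} otherwise. Let $B_n$ be the event that $N_n-N_{n'}>\eta n$ or that more than $\eta n$ indices $k\le N_{n'}$ are bad. It belongs to $\cF_n$, since $n'+\delta\le n$.

Outside $B_n$ there are at least $N_n-2\eta n$ good indices $k\le N_{n'}$. The corresponding intervals $(U_k-\delta,U_k+\delta)$ are disjoint subsets of $(0,1)$. At the centre of each, $G$ has a jump of size at least
\[
e^{-n'}(1-e^{-\delta})\ge\tfrac12n^3e^{-n}.
\]
If $h$ is constant on one of these intervals, then $|G-h|\ge n^3e^{-n}/4$ on one half of it, and so $\|G-h\|\ge ne^{-n}/4>e^{-n}$. A function $h\in\cG$ within distance $e^{-n}$ of $G$ must therefore increase on each interval. This gives $q_n(G)\ge N_n-2\eta n$.

Given $U_0,T_1,\dots,U_{k-1},T_k$, an index $k<n^2$ is bad with probability at most $\beta\delta+4\delta(n^2+2)\le C/n^2$. With $i=\lceil\eta n\rceil$, a union bound gives
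\[
P(B_n)\le\frac{(7\beta\log n)^i}{i!}+\binom{n^2}i\Big(\frac C{n^2}\Big)^i+P(N_n\ge n^2).
\]
Each term decays faster than exponentially in $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:spectrum}]
\textbf{Step 1: Upper bounds.} Put $r_n=e^{-n-1}$. For $b>\beta$ let $A_n=\{q_n>bn\}$. Since $e^{-n}-r_n>e^{-n-1}$, the triangle inequality gives $A_n^{r_n}\subset\{q_{n+1}>bn\}$. For $0<b<\beta$ let $A_n=\{q_n\le bn\}$. Since $e^{-n}+r_n<e^{1-n}$, we have $A_n^{r_n}\subset\{q_{n-1}\le bn\}$. In both cases Lemma \ref{L:count}, with $\eta$ arbitrarily small, and the Chernoff bound for Poisson variables yield
\[
\Q(A_n^{r_n})\le e^{-I(b)n+o(n)}.
\]
Now consider the set $\{t:\overline q(\mu_t)>b\}$ if $b>\beta$, and the set $\{t:\underline q(\mu_t)<b\}$ if $0<b<\beta$. By Proposition \ref{P:upper}(a), almost surely it is empty if $I(b)>2$, and has dimension at most $1-I(b)/2$ otherwise. Using this for all rational $b$, together with the continuity of $I$, we obtain the inequalities in (a) and the upper bound in (b). The latter is trivial for $b=\beta$.

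Suppose that $\overline q(\mu)<\infty$. Then there are sets $S_n$ of $O(n)$ points with $\int\dist(x,S_n)^2\mu(dx)\le e^{-2n}$. By the Borel--Cantelli lemma, $\mu$ is carried by
\[
\{x:\dist(x,S_n)\le e^{-n/2}\text{ for all large }n\},
\]
a set of dimension zero. This proves (a).

\smallskip
\textbf{Step 2: Lower bound.} Let $I(b)\le2$ and take
\[
\lambda(\ell,u)=(1-\varepsilon_\ell)b+\varepsilon_\ell\beta,
\]
with $\varepsilon_\ell$ as in \eqref{eps}. By convexity of $I$, we have $H_\lambda(n)\le I(b)\int_0^n(1-\varepsilon_\ell)\,d\ell$. Under $P^\lambda$ we have $N_n/n\to b$ almost surely. The densities \eqref{Z} satisfy
\[
EZ_n^2=\exp\Big(\frac1\beta\int_0^n\!\!\int_0^1(\lambda-\beta)^2\,du\,d\ell\Big)\le e^{Cn},
\]
so $P^\lambda(B_n)\le(e^{Cn}P(B_n))^{1/2}$ is summable for every $\eta>0$. By Lemma \ref{L:count}, $q_n(G)/n\to b$ almost surely under $P^\lambda$. Theorem \ref{T:test} and \eqref{eps} now show that the set in (b) is non-empty and has dimension at least $1-I(b)/2$.
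\end{proof}

\section{Proof of Theorem \ref{T:support}}

\subsection{Times of Full Support}
We show that every gap of the support is entered immediately by small pieces of mass which detach from its edge. Fix $J=(x_1,x_2)$ with $0<x_1<x_2<1$, and consider the open set $\cO=\{g:\mu^g(J)>0\}$. By right-continuity, $g\in\cO$ as soon as $g$ takes a value in $J$. For $\Q$-almost every $g$ we have $g(0)=0$ and $g(1-)=1$. If such a $g$ is not in $\cO$, there is a unique $u=u(g)\in(0,1)$ with $g(u-)\le x_1$ and $g(u)\ge x_2$. Let $z=g(u)-g(u-)\in[|J|,1]$.

For $u<v<1$ and $0\le y\le z$ we have $g^{u,v,y}=g-y\one_{[u,v)}$. As a function of $y$, this moves with speed $\sqrt{v-u}$ in $L^2[0,1]$. Hence, for $F\in\cC$,
\[
\int_0^z|F(g^{u,v,y})-F(g)|^2\,dy\le(v-u)\int_0^z\|\nabla F(g^{u,v,y})\|^2\,dy.
\]
Lemma \ref{L:split}, applied to $\|\nabla F\|^2$ with $\eta=|J|$, gives
\begin{equation}\label{island}
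\int_{\cG\setminus\cO}\Q(dg)\int_u^1\frac{dv}{v-u}\int_0^z|F(g^{u,v,y})-F(g)|^2\,dy\le\frac{\cE(F)}{\beta|J|}.
\end{equation}
This extends to Borel versions of all $F\in\cD$. Indeed, choose $F_n\in\cC$ converging to $F$ in $\cD$ and $\Q$-almost everywhere. By Lemma \ref{L:split}, $g^{u,v,y}$ avoids any given $\Q$-null set for almost all $(g,v,y)$, so Fatou's lemma applies.

Take $F=1-\pi_1$ from (D2), which vanishes on $\cO$. For every $v\in(u,1)$ we have $g^{u,v,y}\in\cO$ whenever $g(u)-y\in J$, and these $y$ form a subinterval of $(0,z)$ of length $|J|$. The left-hand side of \eqref{island} is therefore at least
\[
|J|\int_{\cG\setminus\cO}F(g)^2\Big(\int_u^1\frac{dv}{v-u}\Big)\,\Q(dg).
\]
The inner integral is infinite, so $F=0$ almost everywhere. This means that $\tau_\cO=0$ almost surely. By stationarity the same holds after every rational time, so the open set $\{t:\mu_t(J)>0\}$ is almost surely dense. The times of full support form the intersection of these sets over all $J$ with rational endpoints. By Baire's theorem this is a dense $G_\delta$ set.

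\subsection{Times at which the Support has Positive Measure}
Fix a smooth even function $\varphi:\R\to[0,1]$ with $\varphi(0)=0$, $\varphi=1$ on $[2/e,2]$ and $\varphi=0$ on $[3,\infty)$. Let $\varphi_n(x)=\varphi(e^nx)$ and
\[
\Theta_n(g)=\iint\varphi_n(u-v)\,dg(u)\,dg(v).
\]

\begin{lemma}\label{L:diffuse}
If $\overline q(\mu^g)<\infty$ and $|\supp\mu^g|>0$, then $\Theta_n(g)\ge n^{-3}$ for infinitely many $n$.
\end{lemma}

\begin{proof}
The atoms of $dg$ give disjoint open intervals outside $\supp\mu^g$, whose lengths are the masses of these atoms. Hence $dg$ has a non-zero diffuse part $\xi$.

Let $h\in\cG$ be a step function with $O(n)$ values and $\|g-h\|\le e^{-n}$. Suppose that $h$ is constant on $(x,y)$, where $y-x>2e^{-n}$. With $\phi=e^n(\one_{(y-e^{-n},y)}-\one_{(x,x+e^{-n})})$ we have
\[
dg\big((x+e^{-n},y-e^{-n})\big)\le\langle\phi,g\rangle=\langle\phi,g-h\rangle\le\sqrt2\,e^{-n/2}.
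\]
So all but $O(ne^{-n/2})$ of the mass of $\xi$ lies in $O(n)$ disjoint intervals of length at most $2e^{-n}$. By the Cauchy--Schwarz inequality,
\[
p_n:=\xi\otimes\xi\big(|u-v|\le2e^{-n}\big)\ge c/n
\]
for large $n$. Also $p_n\downarrow0$, since $\xi$ is diffuse, and $\Theta_n(g)\ge p_n-p_{n+1}$. If the lemma failed, summation would give $p_n=O(n^{-2})$, a contradiction.
\end{proof}

For $g,h\in\cG$ let $f=\varphi_n*(dg+dh)$. Then
\[
\Theta_n(g)-\Theta_n(h)=\int f\,(dg-dh)=-\langle f',g-h\rangle,
\]
and $\|f'\|\le2\|\varphi_n'\|_{L^2(\R)}=Ce^{n/2}$. Thus $\Theta_n$ is $Ce^{n/2}$-Lipschitz. In the representation \eqref{G}, the locations $U_k$ are independent uniform variables, independent of the weights. Since $\varphi_n(0)=0$, this gives $\int\Theta_n\,d\Q\le6e^{-n}$.

Put $A_n=\{\Theta_n\ge n^{-3}\}$ and $r_n=n^{-4}e^{-n/2}$. For large $n$,
\[
\Q(A_n^{r_n})\le\Q\big(\Theta_n\ge\tfrac12n^{-3}\big)\le12n^3e^{-n}.
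\]
Proposition \ref{P:upper}(a) applies with every $\alpha>0$, so $\cT(\limsup_nA_n)$ has dimension zero almost surely. By Theorem \ref{T:spectrum}(a) and Lemma \ref{L:diffuse}, this set contains all times with $|\supp\mu_t|>0$. The proof of Theorem \ref{T:support} is complete.\qed

\end{document}
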